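\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
\textbf{Quadratic BSDEs driven by a continuous martingale in an arbitrary filtration:\\ sharp conditions for existence and uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph*{Abstract:}
We consider quadratic BSDEs driven by a continuous martingale whose drift contains the term $\frac\beta2\br L$, where $L$ is the orthogonal martingale part of the solution. Morlais solved them in a continuous filtration. We treat every filtration satisfying the usual conditions. Let $K$ be her a priori bound for the solution. Under her growth assumption alone, a solution exists if $|\beta|K\le1$. Under her uniqueness assumption and $|\beta|K\le\frac12$, there is exactly one solution with oscillation less than $2/|\beta|$. The three constants $1$, $\frac12$ and $2$ are optimal.

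\section{Introduction}

The subject of this paper is the equation
\[
Y_t=B+\int_t^TF(s,Y_s,Z_s)dC_s+\frac\beta2\big(\br L_T-\br L_t\big)-\int_t^TZ_sdM_s-(L_T-L_t),
\]
where $M$ is a continuous local martingale, $L$ is orthogonal to $M$, $B$ is bounded and $F$ has quadratic growth in $z$. Extending Kobylanski \cite{Kob}, Morlais \cite{Mor} proved existence, uniqueness and comparison when all martingales of the filtration are continuous. She left open the case with jumps. We determine how much of her three theorems survives in an arbitrary filtration, $\br L$ being the predictable bracket.

The later existence results of \cite{Tev,MW,BEK} keep the continuity of the filtration. R\'eveillac \cite{Rev} removes it for the equation without the term $\br L$. Generators depending on the jumps are studied in \cite{KPZ,EMN,BBK}, for a random measure whose compensator is absolutely continuous in time. Beyond small data, these works need structure conditions on the jump term, such as a quadratic-exponential bound or the monotonicity condition of Royer \cite{Roy}.

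We prove existence for $|\beta|K\le1$, where $K$ is the a priori bound of \cite[Lemma 1]{Mor}, and uniqueness for $|\beta|K\le\frac12$. Both statements fail for larger constants. Three difficulties arise. Martingales may jump at predictable times. For $|\beta|K>\frac12$ the equation is not monotone in the jumps, and there is no comparison principle. Finally, at $|\beta|K=1$ there is no quadratic-exponential bound either: for $\beta=1$ a jump $u=-2$ is possible, and then $u^2/2>(e^{\lambda u}-1-\lambda u)/\lambda$ for every $\lambda>0$.

We therefore do not obtain the solution as a limit of approximate solutions. We construct a minimal band $[\ell,r]$ that closes on $B$ at time $T$, solve a family of monotone equations in it, and use their solutions to steer the original equation forward in time. Several ingredients are borrowed. Coupled upper and lower solutions go back to M\"uller \cite{Mul}. The monotone equations are solved by Perron's method, in the spirit of Ishii \cite{Ish}. Our stability lemma is a version of Peng's monotone limit theorem \cite{Pen}; it uses exponential submartingales as in \cite{BEK} and a truncation argument as in \cite{BM}. The operator $\Psi^0$ below is a capped form of the monotone mean-variance functional of \cite{MMRT}. The comparison proof starts from the linearization of \cite{HIM,Mor,Roy}.

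Section 2 gives the setting and the results, which are proved in Section 3. Section 4 contains a financial interpretation. Two elementary lemmas are proved in the appendix.

\section{Statement of the problem and main results}

\subsection{The model and preliminaries}

The filtration $(\F_t)_{t\le T}$ is right-continuous and complete. As in \cite{Mor}, $M$ is a continuous $d$-dimensional local martingale with $d\br M=m'm\,dC$, where $C$ is adapted, continuous, increasing and bounded, and $m$ is predictable and invertible. We allow different coefficients for the continuous part $L^c$ and the purely discontinuous part $L^d$ of $L$:
\begin{equation}\label{eq}
Y_t=B+\int_t^T\Big(F(s,Y_s,Z_s)dC_s+\frac{\beta_c}2d\br{L^c}_s+\frac\beta2d\br{L^d}_s\Big)-\int_t^TZ_sdM_s-(L_T-L_t).
\end{equation}
The equation of the introduction is the case $\beta_c=\beta$. A \emph{solution} is a triple $(Y,Z,L)$ satisfying \eqref{eq} in which $Y$ is bounded, adapted and c\`adl\`ag, $Z\cdot M$ and $L$ are square integrable martingales, $L_0=0$ and $\br{L,M}=0$. We write $\osc Y$ for the length of the smallest deterministic interval containing almost all paths of $Y$.

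\paragraph*{Notation}
Let $\Sc$ be the space of bounded c\`adl\`ag processes
\[
Y=Y_0+Z\cdot M+L+A^Y,
\]
where $L$ is a local martingale orthogonal to $M$ and the \emph{drift} $A^Y$ is predictable with integrable variation. It\^o's formula for $Y^2$ shows that $[Y]_T$ is integrable and that the martingale part is square integrable. We put $Y^c=Z\cdot M+L^c$. The compensator of a process $V$ is $V^p$. The letter $c$ denotes a constant that may change from line to line.

For a predictable time $\sigma$, the symbols $\E_\sigma,\Var_\sigma,\PP_\sigma$ refer to conditioning on $\F_{\sigma-}$, and $\Ent_\sigma X=\lambda^{-1}\log\E_\sigma e^{\lambda X}$. In each argument, $\Pi$ is a countable union of disjoint graphs of predictable times that contains the accessible jump times of the processes involved. A sum over these predictable times is written $\sum_\Pi$, and a sum over the times outside $\Pi$ is written $\sum'$. Jump times outside $\Pi$ are totally inaccessible.

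\paragraph*{Two general facts}
The \emph{ordering principle} \cite{BB} states that a nonempty ordered set has a maximal element if it carries a bounded strictly increasing real function and every increasing sequence has an upper bound.

\emph{Mertens' theorem} \cite[Appendix I]{DM} concerns optional processes $S$ of class (D) with $\E S_\sigma\le\E S_\tau$ for all stopping times $\sigma\le\tau$, called strong submartingales. Such a process has right and left limits, $S\le S_+$, and $S_{t+}-\sum_{s\le t}(S_{s+}-S_s)$ is a c\`adl\`ag submartingale. Here and below $S_{T+}=S_T$.

\subsection{Assumptions and main results}

The terminal value $B$ is bounded and $\F_T$-measurable. The generator $F$ is predictable, and continuous in $(y,z)$. The two assumptions are those of \cite{Mor}.

\medskip\noindent
$(H_1)$ There are constants $a,b,\gamma\ge0$ and a predictable $\bar\alpha\ge0$ with $\int_0^T\bar\alpha\,dC\le a$ such that
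\[
|F(s,y,z)|\le\bar\alpha_s(1+b|y|)+\tfrac\gamma2|m_sz|^2 .
\]
$(H_2)$ There are constants $\mu,C_2\ge0$ and a predictable $\eta\ge0$ with $\int_0^T\eta^2dC$ bounded such that
\begin{gather*}
(y-\bar y)\big(F(s,y,z)-F(s,\bar y,z)\big)\le\mu|y-\bar y|^2,\\
|F(s,y,z)-F(s,y,\bar z)|\le C_2(\eta_s+|m_sz|+|m_s\bar z|)\,|m_s(z-\bar z)| .
\end{gather*}
We set
\[
K=e^{ba}\|B\|_\infty+\frac{e^{ba}-1}b\qquad(K=\|B\|_\infty+a\ \text{ if }b=0).
\]

\begin{theorem}[Existence]\label{T1}
If $(H_1)$ holds and $|\beta|K\le1$, then \eqref{eq} has a solution with $|Y|\le K$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T2}
If $(H_1)$ and $(H_2)$ hold and $|\beta|K\le\frac12$, then \eqref{eq} has exactly one solution with $|\beta|\osc Y<2$. It is the smallest of all solutions if $\beta>0$ and the largest if $\beta<0$.
\end{theorem}

\begin{theorem}[Comparison]\label{T3}
Let $\beta\ge0$, and let $(Y^i,Z^i,L^i)$ solve \eqref{eq} with data $(F^i,B^i)$, $i=1,2$. Assume $(H_1)$ for both generators and $(H_2)$ for $F^2$. Assume also that $\beta\Delta L^1\ge-1$, which holds if $\beta\osc Y^1\le1$. If $B^1\le B^2$ and $F^1(\cdot,Y^1,Z^1)\le F^2(\cdot,Y^1,Z^1)$, then $Y^1\le Y^2$.
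\end{theorem}

\begin{theorem}[Optimality]\label{T4}
Let $\beta=\beta_c=1$. Let the filtration be generated by a Brownian motion $M$ and by $\one_{\{\zeta\le t\}}$, where $\zeta$ is uniform on $(0,1)$ and independent of $M$.
\begin{itemize}
\item[(i)] For $K>1$, $T=1/K$ and $F=0$, there is $B$ with $\|B\|_\infty=K$ for which \eqref{eq} has no solution, even if $Y$ may be unbounded.
\item[(ii)] For $\frac12<K<1$ and $T=1$, there are $\gamma>0$ and $B$ with $\|B\|_\infty=K$ such that \eqref{eq} with $F=-\frac\gamma2z^2$ has two solutions bounded by $K$.
\item[(iii)] For $T=1$, $F=0$ and $B=0$, there is a solution with $\osc Y=2$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} Nothing is required of $\gamma$ or $\beta_c$. In a continuous filtration $L^d=0$, so we may take $\beta=0$. Hence Theorems \ref{T1}--\ref{T3} contain Theorems 1--3 of \cite{Mor}, for data of any size.

\section{Results about quadratic BSDEs}

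If $\beta\ne0$, replacing $Y$ by $\beta Y$ preserves the assumptions and turns $(\beta,K)$ into $(1,|\beta|K)$. So we assume $\beta\in\{0,1\}$. Apart from the terminal condition, \eqref{eq} says that
\begin{equation}\label{drift}
dA^Y+F(\cdot,Y,Z)dC+\tfrac{\beta_c}2d\br{L^c}+\tfrac\beta2d\br{L^d}=0,
\end{equation}
and we have $\br{L^d}=\big(\sum'(\Delta Y)^2\big)^p+\sum_\Pi\Var_\sigma Y_\sigma$. Put $\varphi(u)=u+u^2/2$ and
\begin{equation}\label{Phi}
\Phi_\sigma(X)=\E_\sigma X+\tfrac12\Var_\sigma X=\min_{x\ \F_{\sigma-}\text{-measurable}}\big(x+\E_\sigma\varphi(X-x)\big).
\end{equation}
For $\beta=1$, equation \eqref{drift} at a predictable time reads $Y_{\sigma-}=\Phi_\sigma(Y_\sigma)$.

\subsection{A priori estimates}

Define $k_t$ by the formula for $K$, with $a$ replaced by $a-\int_0^t\bar\alpha\,dC$. Then $k$ is continuous and adapted, $\|B\|_\infty\le k\le K$, and $dk=-\bar\alpha(1+bk)dC$. Since $(e^x-1-x)/x^2$ is increasing, we have
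\begin{equation}\label{scal}
\varphi(u)+\frac{u^2}{16}\le\frac{e^{\lambda u}-1}\lambda\qquad(u\ge-1,\ \lambda\ge4).
\end{equation}

\begin{lemma}\label{Lap}
Assume $(H_1)$.
\begin{itemize}
\item[(i)] Let $\beta=1$. If a semimartingale with $|Y|\le1$ satisfies \eqref{drift} on a stochastic interval $(\tau,\rho]$, then $\E\int_\tau^\rho(d\br{Y^c}+d\br{L^d}+|dA^Y|)\le c$, where $c$ depends only on $a,b,\gamma,\beta_c$.
\item[(ii)] Every solution with $\beta\osc Y<2$ satisfies $Y\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\lambda=\gamma+|\beta_c|+1$. By It\^o's formula and convexity, the drift of $e^{-\lambda Y}$ is at least
\[
\lambda e^{-\lambda Y_-}\big(\tfrac12d\br{Y^c}+\tfrac12d\br{L^d}-(1+b)\bar\alpha\,dC\big).
\]
Localize and take expectations. The bound for $A^Y$ then follows from \eqref{drift}.

(ii) By \eqref{scal}, and because $\varphi<0$ on $(-2,0)$, there is $\lambda>\gamma+|\beta_c|$ such that $u+\beta u^2/2\le(e^{\lambda u}-1)/\lambda$ for $|u|\le\osc Y$. At predictable times this gives $Y_{\sigma-}\le\Ent_\sigma Y_\sigma$: take $x=\Ent_\sigma Y_\sigma$ in \eqref{Phi}, or use Jensen's inequality if $\beta=0$. Thus both kinds of jumps contribute nonnegatively to the drift of $U=e^{\lambda(Y-k)}$, and
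\[
dA^U\ge-\lambda b\,\bar\alpha\,U(|Y|-k)\,dC .
\]
By Tanaka's formula, $V=(U-1)^+$ satisfies $dA^V\ge-c\bar\alpha V\,dC$. Hence $V\exp(c\int\bar\alpha\,dC)$ is a nonnegative submartingale vanishing at $T$, and $V=0$.
\end{proof}

\subsection{The comparison and uniqueness results}

\begin{proof}[Proof of Theorem \ref{T3}]
The jump $\Delta L^1$ is the difference between $Y^1$ and its predictable projection, so $|\Delta L^1|\le\osc Y^1$.

Write $\delta Y=Y^1-Y^2$, and similarly $\delta Z$ and $\delta L$. By $(H_2)$ there is a predictable $\kappa$ with $|m\kappa|\le C_2(\eta+|mZ^1|+|mZ^2|)$ such that
\[
F^1(\cdot,Y^1,Z^1)-F^2(\cdot,Y^2,Z^2)\le\mu\,\delta Y+(m\kappa)'(m\,\delta Z)\quad\text{on }\{\delta Y>0\}.
\]
Moreover, $d\br{L^{1,d}}-d\br{L^{2,d}}\le2\,d\br{L^{1,d},\delta L^d}$. Fix $t$, and let $N$ vanish on $[0,t]$ and satisfy
\[
dN=\one_{\{\delta Y_->0\}}\big(\kappa\,dM+\tfrac{\beta_c}2d(L^{1,c}+L^{2,c})\big)+\beta\,dL^{1,d}\quad\text{on }(t,T].
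\]
Then $\Delta N\ge-1$. Equality may occur, so the BMO criterion does not apply, and we estimate the entropy of the stochastic exponential $\mathcal E(N)$ instead.

Let $\tau_n\ge t$ be stopping times, a.s.\ equal to $T$ for large $n$, up to which all the brackets are bounded. Put $d\mathbb Q_n=\mathcal E(N)_{\tau_n}d\PP$. By Girsanov's theorem for absolutely continuous measures \cite[III.3.11]{JS} and Tanaka's formula, $V=e^{\mu C}(\delta Y)^+$ is a bounded $\mathbb Q_n$-submartingale on $[t,\tau_n]$. Put $J=\int_t^\cdot\one_{\{\delta Y_->0\}}d\br{\delta Y^c}$. It\^o's formula for $V^2$ gives $\E^{\mathbb Q_n}J_{\tau_n}\le c$, uniformly in $n$.

We have $d\br{N^c}\le c(\eta^2dC+d\br{Y^{1,c}}+dJ)$. The change of measure adds $\beta\,d\br{L^{1,d}}+d\br{Y^{1,c},N^c}$ to the drift of $Y^1$. Its $\mathbb Q_n$-drift is therefore at least
\[
\tfrac\beta2d\br{L^{1,d}}-c\big(d\br{Y^{1,c}}+(\bar\alpha+\eta^2)dC+dJ\big).
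\]
It\^o's formula for $e^{\lambda Y^1}$ with $\lambda=2c+2$ now bounds the $\mathbb Q_n$-expectation of $\int_t^{\tau_n}(\beta\,d\br{L^{1,d}}+d\br{Y^{1,c}})$ uniformly in $n$. Since $(1+x)\log(1+x)-x\le x^2$ for $x\ge-1$, it follows that
\[
\E\big[\mathcal E(N)_{\tau_n}\log\mathcal E(N)_{\tau_n}\big]\le\E^{\mathbb Q_n}\br N_{\tau_n}\le c .
\]
The densities are thus uniformly integrable. As $V_T=0$,
\[
\E V_t\le\E[\mathcal E(N)_{\tau_n}V_{\tau_n}]\le c\,\E[\mathcal E(N)_{\tau_n};\tau_n<T]\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1}, proved below, gives a solution with $|Y|\le K$, so that $\beta\osc Y\le1$. By Theorem \ref{T3}, $Y\le\bar Y$ for every solution $\bar Y$. If $\beta\osc\bar Y<2$, Lemma \ref{Lap} gives $-K\le\bar Y\le K$, and Theorem \ref{T3} gives $\bar Y\le Y$. Finally, $Y$ determines $Z$ and $L$.
\end{proof}

\subsection{Existence}

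\subsubsection{Main steps of the proof of Theorem \ref{T1}}

Let $\beta=1$ and $K\le1$. The simpler case $\beta=0$ is treated at the end of Step 3.

\paragraph{Step 1: a family of monotone equations}
A \emph{band} is a pair $\ell\le r$ of elements of $\Sc$ with values in $[-1,1]$. Fix a band. Let $\theta\in[0,1]$, $x\in[\ell_{t-},r_{t-}]$ and $y\in[\ell_t,r_t]$. Let $\sigma$ be predictable and let $\xi\in[\ell_\sigma,r_\sigma]$ be $\F_\sigma$-measurable. We define
\begin{align*}
\psi^\theta_t(x,y)&=\max_{\ell_t\le v\le y}\Big\{\theta\varphi(v-x)+(1-\theta)\min_{v\le w\le r_t}\varphi(w-x)\Big\},\\
\Psi^\theta_\sigma(\xi)&=\esssup_{\ell_\sigma\le V\le\xi}\Big\{\theta\Phi_\sigma(V)+(1-\theta)\essinf_{V\le W\le r_\sigma}\Phi_\sigma(W)\Big\},
\end{align*}
where $V$ and $W$ are $\F_\sigma$-measurable. For $\theta=0$ these quantities do not depend on $\ell$, and they increase when $r$ is lowered. For $\theta=1$ they do not depend on $r$, and they decrease when $\ell$ is raised. The next two lemmas are proved in the appendix.

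\begin{lemma}\label{Lop}
\begin{itemize}
\item[(a)] $\psi^\theta(x,y)$ and $\Psi^\theta(\xi)$ are nondecreasing in $\theta$, $y$ and $\xi$. The former is Lipschitz in $(\theta,x,y)$, and $|\Psi^\theta(\xi)-\Psi^{\bar\theta}(\bar\xi)|\le c(|\theta-\bar\theta|+\E_\sigma|\xi-\bar\xi|)$.
\item[(b)] $\psi^\theta(x,y)\ge y-x$, with equality if $y=x$. Likewise $\Psi^\theta(\xi)\ge\E_\sigma\xi$, with equality if $\xi$ is $\F_{\sigma-}$-measurable.
\item[(c)] If $\theta<1$ and $\lambda\ge4/(1-\theta)$, then, with $c=c(\lambda)$,
\[
\psi^\theta_t(x,y)\le\frac{e^{\lambda(y-x)}-1}\lambda+c(\Delta r_t)^2,\qquad
\Psi^\theta_\sigma(\xi)\le\Ent_\sigma\xi+c\Var_\sigma r_\sigma .
\]
\end{itemize}
\end{lemma}

Put $\bar\psi^\theta(x,y)=\psi^\theta(x,y)-(y-x)$ and $\bar\Psi^\theta(\xi)=\Psi^\theta(\xi)-\E_\sigma\xi$. For $\theta<1$ it follows that
\begin{equation}\label{quad}
0\le\bar\psi^\theta_t(x,y)\le c\big((y-x)^2+(\Delta r_t)^2\big),\qquad
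0\le\bar\Psi^\theta_\sigma(\xi)\le c(\Var_\sigma\xi+\Var_\sigma r_\sigma).
\end{equation}

The second lemma says that each value of a modified operator is a value of the original one, at another point of arrival. That point lies strictly inside the band and is reached by a large downward jump.

\begin{lemma}\label{Lland}
Let $0<\theta<1$. The constants below depend only on $\theta$.
\begin{itemize}
\item[(a)] If $\psi^\theta_t(x,y)\ne\varphi(y-x)$, then $(y-x)^2+(\Delta r_t)^2\ge1/c$, and the point $X=x-1-\sqrt{1+2\psi^\theta_t(x,y)}$ satisfies $\varphi(X-x)=\psi^\theta_t(x,y)$ and $\ell_t<X<r_t$.
\item[(b)] Let $x$ be $\F_{\sigma-}$-measurable and lie between $\Phi_\sigma(\xi)$ and $\Psi^\theta_\sigma(\xi)$, endpoints included. There is an $\F_\sigma$-measurable $X$ with $\Phi_\sigma(X)=x$ such that
\[
\ell_\sigma<X<r_\sigma\quad\text{and}\quad X-\E_\sigma X\le-1\qquad\text{on }\{X\ne\xi\},
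\]
and $\PP_\sigma(X\ne\xi)\le c(\Var_\sigma\xi+\Var_\sigma r_\sigma)$.
\end{itemize}
\end{lemma}

For $Y\in\Sc$ with $\ell\le Y\le r$, define the predictable process
\[
D^\theta(Y)=A^Y+\int F(\cdot,Y,Z)dC+\frac{\beta_c}2\br{L^c}+\Big({\sum}'\bar\psi^\theta(Y_-,Y)\Big)^p+\sum_\Pi\bar\Psi^\theta_\sigma(Y_\sigma).
\]
By Lemma \ref{Lop}(b), it does not depend on the choice of $\Pi$. Its jump at a predictable time $\sigma$ is $\Psi^\theta_\sigma(Y_\sigma)-Y_{\sigma-}$. We call $Y$ a \emph{$\theta$-supersolution} if $D^\theta(Y)$ is nonincreasing, and a \emph{$\theta$-subsolution} if it is nondecreasing. The two sums are integrable for $\theta<1$ by \eqref{quad}; for $\theta=1$ their integrability is part of the definition. Note that $dD^\theta(Y)$ is nondecreasing in $\theta$.

\paragraph{Step 2: solution of the monotone equations}
The band is still fixed, and all the sub- and supersolutions lie in it.

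\begin{lemma}\label{Lcont}
Let $\theta<1$ and $\ell\le Y^1\le Y^2\le r$ with $Y^1,Y^2\in\Sc$. Then $dD^\theta(Y^1)\le dD^\theta(Y^2)$ on $\{Y^1_-=Y^2_-\}$.
\end{lemma}

\begin{proof}
Let $G=Y^2-Y^1\ge0$. By Tanaka's formula, $\int\one_{\{G_-=0\}}dG$ is the sum of $\sum\one_{\{G_-=0\}}\Delta G$ and a continuous increasing process. On $\{G_-=0\}$ we therefore have $dG^c=0$, so the terms in $F$ and $\br{L^c}$ agree, and we have $dA^G\ge d(\sum\Delta G)^p$. The claim follows from the monotonicity of $\psi^\theta$ outside $\Pi$, and from that of $\Psi^\theta$ on $\Pi$.
\end{proof}

\begin{lemma}[Stability]\label{Lstab}
Let $(Y^n)$ be a monotone sequence with pointwise limit $\hat Y$, and let $\theta_n\to\theta$. If each $Y^n$ is a $\theta_n$-supersolution, then $Y=\hat Y_+$ exists, $Y\le\hat Y$, and $Y$ is a $\theta$-supersolution. If $\theta<1$, the same holds for subsolutions, with $Y\ge\hat Y$.
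\end{lemma}

We call $Y$ the \emph{regularized limit}. The proof is given in Section \ref{Sstab}.

\begin{lemma}\label{Lper}
Let $\theta<1$. Let $\underline Y\le\overline Y$ be a $\theta$-subsolution and a $\theta$-supersolution with the same terminal value. Then there is $Y\in\Sc$ between them with $D^\theta(Y)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lstab} and the ordering principle, applied with $\E\int_0^TY_tdt$, there is a minimal $\theta$-supersolution $Y$ between $\underline Y$ and $\overline Y$. Put $\Gamma=-D^\theta(Y)$ and $G=Y-\underline Y$. Suppose that $\Gamma\ne0$.

By Lemma \ref{Lcont}, $d\Gamma$ is carried by $\{G_->0\}$. This set is covered by the intervals $(\tau,\rho]$ with $\tau$ and $\delta>0$ rational and $\rho=\inf\{t\ge\tau:G_t\le\delta\}$. Fix one for which $\E(\Gamma_\rho-\Gamma_\tau)>0$. We shall lower $Y$ inside it.

\emph{A perturbation estimate.} For large $n$, consider the nonnegative quantities
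\begin{align*}
e^n_1&=\sup_{v,z}\big\{F(\cdot,Y-v,Z-z)-F(\cdot,Y,Z)-n|mz|^2\big\},\\
e^n_2&=\sup_{v,w}\big\{\bar\psi^\theta(Y_--v,Y-w)-\bar\psi^\theta(Y_-,Y)-n(w-v)^2\big\},\\
e^n_3(\sigma)&=\esssup_W\big\{\bar\Psi^\theta_\sigma(Y_\sigma-W)-\bar\Psi^\theta_\sigma(Y_\sigma)-n\Var_\sigma W\big\}.
\end{align*}
Here $z\in\mathbb R^d$, while $v,w,W$ take values in $[0,1/n]$ and keep the arguments in the band. By continuity of $F$ and Lemma \ref{Lop}(a), the three quantities tend to $0$. By $(H_1)$ and \eqref{quad}, they are bounded, uniformly in large $n$, by constant multiples of
\[
\bar\alpha+|mZ|^2,\qquad(\Delta Y)^2+(\Delta r)^2,\qquad\Var_\sigma Y_\sigma+\Var_\sigma r_\sigma,
\]
respectively. Hence the predictable increasing process
\[
R^n=\int e^n_1\,dC+\frac{\beta_c^2}n\br{L^c}+\Big({\sum}'e^n_2\Big)^p+\sum_\Pi e^n_3(\sigma)
\]
satisfies $\E R^n_T\to0$. By construction, every $V\in\Sc$ with $0\le V\le G\wedge\frac1n$ satisfies
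\begin{equation}\label{pert}
dD^\theta(Y-V)\le-d\Gamma+dR^n-dA^V+n\,d[V]^p .
\end{equation}

\emph{Choice of a short interval.} Fix $n$ with $2\E R^n_T<\E(\Gamma_\rho-\Gamma_\tau)$, and put $h=\delta\wedge\frac1{4n}$. Let $S^+-S^-$ be the Jordan decomposition of $\Gamma-R^n$. Since $dS^-\le dR^n$, we have $\E\int_\tau^\rho(dS^+-2dS^-)>0$. We claim that there are stopping times $\tau\le\tau'\le\rho'\le\rho$ and a predictable $H$ such that
\[
0\le dH\le dS^+,\qquad H_{\rho'}-H_{\tau'}\le h,\qquad\E\int_{\tau'}^{\rho'}(dH-2dS^-)>0 .
\]
If $S^+$ is continuous on $(\tau,\rho]$, take $H=S^+$ and cut the interval each time $S^+$ has grown by $h$. One of the resulting intervals will do.

Otherwise, there is a predictable time $\sigma$, finite with positive probability, whose graph lies in $(\tau,\rho]\cap\{\Delta S^+>0\}$. Let $(\sigma_j)$ announce it, and take
\[
H=(\Delta S^+_\sigma\wedge h)\one_{[\sigma,\infty)},\qquad\tau'=(\sigma_j\vee\tau)\wedge\rho,\qquad\rho'=\sigma\wedge\rho .
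\]
Since $\Delta S^-_\sigma=0$, the claim holds for large $j$.

\emph{A smaller supersolution.} On $[\tau',\rho']$ put $P_t=\E[\int_t^{\rho'}(dH-2dS^-)\,|\,\F_t]$, so that $P\le h$ and $P_{\rho'}=0$. Define
\[
\chi(p)=\tfrac12p^++n(p^+)^2,\qquad V=\chi(P)\one_{[\tau',\rho')} .
\]
On $(0,h]$ we have $\frac12\le\chi'\le1$. Hence $V\in\Sc$ and $0\le V\le G\wedge\frac1n$. Also $V\ne0$, because $\E P_{\tau'}>0$. For $p>0$ and every $q$,
\[
\chi(q)-\chi(p)-\chi'(p)(q-p)\ge n(q^+-p)^2 .
\]
On $\{V_->0\}$, It\^o's formula therefore gives
\[
dA^V\ge-\chi'(P_-)(dH-2dS^-)+n\,d[V]^p\ge-d\Gamma+dR^n+n\,d[V]^p,
\]
and \eqref{pert} yields $dD^\theta(Y-V)\le0$ there. On $\{V_-=0\}$, Lemma \ref{Lcont} gives $dD^\theta(Y-V)\le dD^\theta(Y)\le0$. This contradicts the minimality of $Y$.
\end{proof}

\paragraph{Step 3: a minimal band}
Call a band \emph{enclosing} if it lies in $[-K,K]$, $\ell_T=r_T=B$, and, relative to this same band, $\ell$ is a $0$-subsolution and $r$ is a $1$-supersolution.

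The band equal to $[-k,k]$ before $T$ and to $\{B\}$ at $T$ is enclosing. Before $T$, this follows from $(H_1)$. At $T$, it follows from
\[
-k_T\le\Phi_T(B)\le k_T+\E_T\varphi(B-k_T)\le k_T,
\]
where we used that $\varphi\le0$ on $[-2,0]$.

Let $(\ell^n,r^n)$ be a decreasing sequence of enclosing bands. Part 1 of the proof of Lemma \ref{Lstab} does not involve the band in the case of supersolutions. It shows that $(r^n)$ has a regularized limit $r\in\Sc$, and $\ell^n\le r\le r^n$ by right-continuity. Each $\ell^n$ is a $0$-subsolution for the band $(-1,r)$. By Lemma \ref{Lstab}, so is their regularized limit $\ell$. Each $r^n$ is then a $1$-supersolution for the band $(\ell,1)$, and so is $r$. Thus $(\ell,r)$ is enclosing.

By the ordering principle, applied with $\E\int_0^T(r_t-\ell_t)dt$, there is a \emph{minimal} enclosing band $(\ell,r)$. We fix it from now on.

Choose an increasing family $(\theta_n)_{n\in\mathbb Z}$ in $(0,1)$ with limits $0$ and $1$. Lemma \ref{Lper} gives processes $Y^n$ with
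\[
D^{\theta_n}(Y^n)=0,\qquad\ell\le Y^n\le Y^{n+1}\le r .
\]
Indeed, take $Y^0$ between $\ell$ and $r$. Then, for $n\ge0$, take $Y^{n+1}$ between $Y^n$ and $r$, and $Y^{-n-1}$ between $\ell$ and $Y^{-n}$.

By Lemma \ref{Lstab}, the regularized limits $\ell'$ (as $n\to-\infty$) and $r'$ (as $n\to\infty$) are a $0$-subsolution and a $1$-supersolution. They remain so relative to the smaller band $(\ell',r')$. By minimality, $\ell'=\ell$ and $r'=r$. The same lemma gives $r'\le\sup_nY^n$ and $\ell'\ge\inf_nY^n$. Consequently,
\begin{equation}\label{fill}
I_t:=\bigcup_{n\ge0}[Y^{-n}_t,Y^n_t]\ \text{ contains the open interval }(\ell_t,r_t),\qquad I_T=\{B\}.
\end{equation}

\emph{The case $\beta=0$.} Rescale so that $K\le1$, and replace $\psi^\theta$ and $\Psi^\theta$ by $y-x$ and $\E_\sigma$. Lemma \ref{Lop} is then trivial, and Lemmas \ref{Lcont}--\ref{Lper} use no other property of these operators. Lemma \ref{Lper}, applied to the edges of the first band of this step, proves Theorem \ref{T1}.

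\paragraph{Step 4: forward construction}
A \emph{piece} on $[\tau,\rho]$ is a semimartingale on this stochastic interval that lies in the band and satisfies \eqref{drift} on $(\tau,\rho]$. Pieces can be concatenated, and they can be pasted along countable $\F_\tau$-measurable partitions. They all obey the bound of Lemma \ref{Lap}(i). We say that a piece \emph{ends with a large jump} on the event
\[
\{\rho>\tau,\ \Delta L_\rho\le-1,\ Y_\rho\in I_\rho\}.
\]

\begin{lemma}\label{Lstage}
Let $\tau$ be a stopping time and let $y\in I_\tau$ be $\F_\tau$-measurable. There is a piece with $Y_\tau=y$ which almost surely reaches $T$ or ends with a large jump.
\end{lemma}

\begin{proof}
\emph{1. The case $y=Y^n_\tau$.} Lemma \ref{Lland} gives an optional process $X$ such that
\[
\varphi(X-Y^n_-)=\psi^{\theta_n}(Y^n_-,Y^n)\ \text{ outside }\Pi,\qquad
\Phi_\sigma(X_\sigma)=\Psi^{\theta_n}_\sigma(Y^n_\sigma)=Y^n_{\sigma-}\ \text{ on }\Pi .
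\]
Outside $\Pi$ we take $X=Y^n$ whenever this choice satisfies the equality. By the same lemma, the expected number of times at which $X\ne Y^n$ is at most $c\,\E([Y^n]_T+[r]_T)<\infty$. Let $\rho$ be the first such time strictly after $\tau$, or $T$ if there is none. Put $Y=Y^n$ on $[\tau,\rho)$ and $Y_\rho=X_\rho$.

On $(\tau,\rho]$ we have $Y=X$, $Y_-=Y^n_-$ and $dY^c=dY^{n,c}$. Thus \eqref{drift} holds on $\Pi$. Outside $\Pi$, it follows from $D^{\theta_n}(Y^n)=0$ and the identities
\[
dA^Y=dA^{Y^n}+d\Big({\sum}'(X-Y^n)\Big)^p,\qquad X-Y^n+\tfrac12(\Delta Y)^2=\bar\psi^{\theta_n}(Y^n_-,Y^n).
\]
By Lemma \ref{Lland} and \eqref{fill}, this piece ends with a large jump on $\{\rho<T\}$.

\emph{2. Reduction of the general case.} By pasting, we may assume that $Y^-_\tau\le y\le Y^+_\tau$, where $Y^\pm=Y^{\pm n}$. Consider the pieces starting from $(\tau,y)$ that stay in $[Y^-,Y^+]$ on $[\tau,\rho)$ and that, almost surely, end in $[Y^-_\rho,Y^+_\rho]$ or end with a large jump. Order them by extension.

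We show in 3 that increasing sequences have upper bounds. The ordering principle, applied with $\E\rho$, then gives a maximal piece. We show in 4 that it almost surely does not end strictly between $Y^-$ and $Y^+$. So it ends with a large jump or on one of $Y^\pm$. In the latter case we continue it as in 1.

\emph{3. Increasing sequences.} Take an increasing sequence of such pieces, with end times $\rho_j\uparrow\rho$. By Lemma \ref{Lap}(i), their martingale parts converge in $L^2$ and their drifts converge in variation. It remains to define the value at time $\rho$ on the event $\{\rho_j<\rho\text{ for all }j\}$. The restriction $\sigma$ of $\rho$ to this event is predictable. The left limit $x=Y_{\sigma-}$ exists, and
\[
\Psi^{\theta_{-n}}_\sigma(Y^-_\sigma)=Y^-_{\sigma-}\le x\le Y^+_{\sigma-}=\Psi^{\theta_n}_\sigma(Y^+_\sigma).
\]
We need $\Phi_\sigma(Y_\sigma)=x$. Where $x$ lies between $\Phi_\sigma(Y^-_\sigma)$ and $\Phi_\sigma(Y^+_\sigma)$, take a convex combination of $Y^-_\sigma$ and $Y^+_\sigma$ with a suitable $\F_{\sigma-}$-measurable weight. Where $x$ exceeds both values, apply Lemma \ref{Lland}(b) with $\xi=Y^+_\sigma$. Where it is below both, apply that lemma with $\xi=Y^-_\sigma$. The resulting piece is an upper bound.

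\emph{4. Local extension.} Suppose that, for some $\delta>0$, we have $Y^-_\rho+3\delta\le Y_\rho\le Y^+_\rho-3\delta$ with positive probability. We work on this event, on which $\rho<T$.

Let $\varsigma\le\infty$ be the first time after $\rho$ at which $Y^-$ or $Y^+$ jumps by more than $\delta$ in absolute value. Let $\Lambda$ be the compensator of $\one_{[\varsigma,\infty)}$. Choose predictable processes $|p|\le1$ and $0\le v\le1$ such that $p_\varsigma$ and $v_\varsigma$ are the mean and variance of $Y^+_\varsigma$ given $\F_{\varsigma-}$. Consider the pathwise equation
\begin{equation}\label{ode}
\begin{gathered}
x_t=Y_\rho-\int_\rho^tF(s,x_s,0)\,dC_s-\int_{(\rho,t]}g_s(x_s)\,d\Lambda_s,\\
g_s(x)=p_s-x+\tfrac12\big(v_s+(1-\Delta\Lambda_s)(p_s-x)^2\big).
\end{gathered}
\end{equation}
We truncate the argument $x$ of $F$ and $g$ to $[-1,1]$. Then $g$ is bounded and $3$-Lipschitz.

Let $0<\varepsilon<\frac13$. There is a stopping time $\rho'\in[\rho,\varsigma\wedge T]$, larger than $\rho$ with positive probability, such that
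\[
|Y^\pm-Y^\pm_\rho|\le\delta\ \text{ on }[\rho,\rho'),\qquad\Lambda_{\rho'}-\Lambda_\rho+\int_\rho^{\rho'}\bar\alpha\,dC\le\varepsilon .
\]
For the second requirement, announce the predictable time at which this sum reaches $\varepsilon$.

Equation \eqref{ode} has a predictable solution on $(\rho,\rho']$. To see this, replace $F(s,\cdot,0)$ by its Lipschitz inf-convolutions. Picard iteration gives predictable solutions, and these form a monotone sequence because $x+g_s(x)\Delta\Lambda_s$ is increasing in $x$. Their limit solves \eqref{ode} by dominated convergence. For small $\varepsilon$ we have $|x-Y_\rho|\le\delta$, so the truncation is inactive.

Extend $Y$ to $[\rho,\rho']$ by $Y=x$ before $\varsigma$ and $Y_\varsigma=Y^+_\varsigma$. The extension stays in $[Y^-,Y^+]$. It has $dY^c=0$ and
\[
dA^Y=dx+(p-x)d\Lambda,\qquad d\br{L^d}=\big(v+(1-\Delta\Lambda)(p-x)^2\big)d\Lambda .
\]
Hence \eqref{ode} is exactly \eqref{drift}, and the piece was not maximal.
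\end{proof}

\emph{End of the proof of Theorem \ref{T1}.} Start at time $0$ from $Y^0_0$, apply Lemma \ref{Lstage} repeatedly, and concatenate. Let $\rho_j$ be the successive end times. On $\{\rho_j<T\}$, the martingale $L$ has at least $j$ jumps of size $\le-1$. By Lemma \ref{Lap}(i), $\PP(\rho_j<T)\le c/j$. So almost surely $\rho_j=T$ for some $j$. By the same bound, the martingale parts converge in $L^2$ and the drifts converge in variation. The limit satisfies \eqref{drift} on $(0,T]$ and lies in the band. Thus $|Y|\le K$ and $Y_T=B$.\hfill$\square$

\subsubsection{Proof of the stability result in Lemma \ref{Lstab}}\label{Sstab}

\emph{1. Regularity of the limit.} Take $|\lambda|>\gamma+|\beta_c|$, with $\lambda<0$ for supersolutions. For subsolutions take $\lambda>0$, so large that Lemma \ref{Lop}(c) applies for all large $n$. Put $R=c_1\int\bar\alpha\,dC+c_2\sum(\Delta r)^2$, with $c_2=0$ for supersolutions, and
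\begin{align*}
f(s,y,z)&=e^{\lambda y}\big(\tfrac{\lambda^2}2|m_sz|^2-\lambda F(s,y,z)\big)+c_1\bar\alpha_s,\\
j^\theta_s(x,y)&=e^{\lambda y}-e^{\lambda x}-\lambda e^{\lambda x}\psi^\theta_s(x,y)+c_2(\Delta r_s)^2,\\
Q^\theta(Y)&=\int f(\cdot,Y,Z)dC+\tfrac12\lambda(\lambda-\beta_c)\int e^{\lambda Y}d\br{L^c}+{\sum}'j^\theta(Y_-,Y).
\end{align*}
For suitable $c_1$ and $c_2$, assumption $(H_1)$ and Lemma \ref{Lop}(b),(c) give $f\ge0$ and $j^{\theta_n}\ge0$. For any $Y$ for which the sum in $Q^\theta(Y)$ is integrable, It\^o's formula shows that
\begin{equation}\label{ito}
\text{outside $\Pi$, the drift of }e^{\lambda Y}+R-Q^\theta(Y)\text{ is }\lambda e^{\lambda Y_-}dD^\theta(Y).
\end{equation}
Put $U^n=e^{\lambda Y^n}$. On $\Pi$, Lemma \ref{Lop}(b),(c) gives
\[
U^n_{\sigma-}\le\exp\big(\lambda\Psi^{\theta_n}_\sigma(Y^n_\sigma)\big)\le\E_\sigma(U^n_\sigma+\Delta R_\sigma).
\]
Therefore $U^n+R-Q^{\theta_n}(Y^n)$ is a submartingale, and so is $U^n+R$. In particular the drifts of $U^n$, and hence those of $Y^n$, have uniformly bounded expected variation.

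Let $\hat U=e^{\lambda\hat Y}$. By dominated convergence, $\hat U+R$ is a strong submartingale. By Mertens' theorem, $Y=\hat Y_+$ exists, $Y\in\Sc$, and $U:=e^{\lambda Y}\ge\hat U$. The optional set $\{\hat Y\ne Y\}$ has countable sections, and we let $\Pi$ contain its accessible part.

\emph{2. Convergence of the integrands.} By Tanaka's formula, the local times of $Y^n-Y$ have expectations bounded uniformly in $n$ and in the level. The occupation formula gives
\[
\E\int_0^T\one_{\{|Y^n-Y|\le\delta\}}\,d\br{Y^{n,c}-Y^c}\le c\,\delta\qquad(\delta>0).
\]
With $h^n=d\br{L^{n,c},L^c}/d\br{L^c}$, we have
\[
d\br{Y^{n,c}-Y^c}\ge|m(Z^n-Z)|^2dC+|h^n-1|^2d\br{L^c},\qquad d\br{L^{n,c}}\ge|h^n|^2d\br{L^c}.
\]
On almost every path, $Y^n_t\to Y_t$ for all but countably many $t$. So $Z^n\to Z$ in $dC\otimes\PP$-measure and $h^n\to1$ in $d\br{L^c}\otimes\PP$-measure. We pass to a subsequence along which both converge almost everywhere. Finally, the predictable set $\{\lim_nY^n_-\ne Y_-\}$ has countable sections, so totally inaccessible times avoid it.

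\emph{3. The inequality outside $\Pi$.} Let $\hat Q$ be $Q^\theta(Y)$ with $j^\theta(Y_-,\hat Y)$ in place of $j^\theta(Y_-,Y)$. By part 2 and Fatou's lemma between two stopping times, $\hat Q_T$ is integrable and $\hat U+R-\hat Q$ is a strong submartingale. By Mertens' theorem, $U+R-\hat Q-\sum(U-\hat U)$ is a submartingale. Since $\lambda\hat Y\le\lambda Y$ and $\psi^\theta$ is monotone,
\[
j^\theta(Y_-,\hat Y)+U-\hat U\ge j^\theta(Y_-,Y).
\]
Hence $Q^\theta(Y)$ is integrable and $U+R-Q^\theta(Y)$ is a submartingale. By \eqref{ito}, $\lambda\,dD^\theta(Y)\ge0$ outside $\Pi$.

\emph{4. The inequality on $\Pi$.} Let $(\sigma_i)$ announce a predictable time $\sigma\in(0,T]$. We have
\[
U^n_{\sigma_i}\le\E[U^n_{\sigma-}+R_{\sigma-}-R_{\sigma_i}\,|\,\F_{\sigma_i}].
\]
Letting $n\to\infty$ and then $i\to\infty$ gives $U_{\sigma-}\le\lim_nU^n_{\sigma-}$. By Lemma \ref{Lop}(a),
\[
\lambda Y_{\sigma-}\le\lim_n\lambda\Psi^{\theta_n}_\sigma(Y^n_\sigma)=\lambda\Psi^\theta_\sigma(\hat Y_\sigma)\le\lambda\Psi^\theta_\sigma(Y_\sigma).
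\]
For $\theta=1$, the two sums in $D^1(Y)$ are integrable because $|\lambda|U_-\bar\psi^1(Y_-,Y)\le j^1(Y_-,Y)$ and $\bar\Psi^1_\sigma(Y_\sigma)\le-\Delta A^Y_\sigma$.\hfill$\square$

\subsection{Optimality of the constants}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $C_t=t$ and $m=1$. Put $N_t=\one_{\{\zeta\le t\}}-\int_0^{t\wedge\zeta}\frac{ds}{1-s}$, so that $\br N_t=\int_0^{t\wedge\zeta}\frac{ds}{1-s}$. Every square integrable martingale orthogonal to $M$ and null at $0$ is a stochastic integral with respect to $N$ \cite{Kus}. Since $F$ does not depend on $y$, we may add a constant to $B$ and $Y$.

(i) After adding $K$, take the terminal value $2K\one_{\{\zeta>T\}}$. For a solution, $L$ is constant after $\zeta$, and
\[
Y_t=\E\big[2K\one_{\{\zeta>T\}}+\tfrac12(\br L_T-\br L_t)\,\big|\,\F_t\big].
\]
Thus $Y$ vanishes from $\zeta$ on, and $dL=-Y_-dN$. The function $q(t)=\E Y_t$ is positive. By the Cauchy--Schwarz inequality,
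\[
q'(t)=-\frac{\E Y_t^2}{2(1-t)}\le-\frac{q(t)^2}{2(1-t)^2}.
\]
Hence $1/q(T)>T/(2(1-T))$. But $q(T)=2K(1-T)$, so $KT<1$, a contradiction.

(ii) Put $g(y)=y(2-y)$. For $0<p<2K$, let $y_p$ solve
\[
y''=\gamma(y')^2+g(y),\qquad y(0)=p,\quad y'(0)=0 .
\]
This function is even and satisfies $(y')^2=2\int_p^ye^{2\gamma(y-s)}g(s)ds$. It increases from $p$ to $2K$ on an interval $[0,x_\gamma(p)]$, and a change of variables gives
\[
\sqrt\gamma\,x_\gamma(p)=\int_0^{\gamma(2K-p)}\Big(2\int_0^ue^{2(u-v)}g(p+v/\gamma)\,dv\Big)^{-1/2}du .
\]
Since $g$ is positive on $[p,2K]$, dominated convergence shows that $x_\gamma$ is continuous and that
\[
\sqrt\gamma\,x_\gamma(p)\to\frac\pi{2\sqrt{g(p)}}\qquad(\gamma\to\infty).
\]
The limit has a strict minimum at $p=1$, which is interior to $(0,2K)$. For large $\gamma$ there are therefore $p_1<1<p_2$ with $x_\gamma(p_1)=x_\gamma(p_2)=:x_*$.

Let $X_t=\int_0^t(1-s)^{-1/2}dM_s$, and let $\rho$ be its exit time from $(-x_*,x_*)$. Then $\rho<1$ and $\E\br X_\rho=x_*^2$. For $y=y_{p_1}$ or $y=y_{p_2}$, put
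\[
Y_t=y(X_{t\wedge\rho})\one_{\{\zeta>t\wedge\rho\}}-K,\qquad
Z_t=\frac{y'(X_t)}{\sqrt{1-t}}\one_{\{t\le\rho\wedge\zeta\}},\qquad
L_t=-\int_0^{t\wedge\rho}y(X_s)dN_s .
\]
Before $\rho\wedge\zeta$, the left side of \eqref{drift} equals
\[
\big(\tfrac12y''-y-\tfrac\gamma2(y')^2+\tfrac12y^2\big)(X_t)\,\frac{dt}{1-t}=0 .
\]
Both solutions are bounded by $K$ and end at $B=2K\one_{\{\zeta>\rho\}}-K$. Their initial values differ.

(iii) Take $Y_t=2\cdot\one_{\{t<\zeta\}}$, $Z=0$ and $L=-2N$.
\end{proof}

\section{An application to finance}

Consider the market of \cite{Mor}, now in an arbitrary filtration. The returns are $dM+d\br M\vartheta$, with $\int_0^T|m\vartheta|^2dC\le a_\vartheta$. The amounts $\nu$ invested lie in a closed set $\mathcal C$ containing $0$, and $X^\nu$ denotes the wealth. For risk aversion $\alpha>0$, the generator of \cite{Mor} is
\[
F^\alpha(s,z)=\inf_{\nu\in\mathcal C}\big\{\tfrac\alpha2|m_s(\nu-z)|^2-(m_s\nu)'(m_s\vartheta_s)\big\},
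\]
and $\beta=\beta_c=\alpha$. It is checked in \cite[Section 2.2]{Mor} that $F^\alpha$ satisfies $(H_2)$, and $(H_1)$ with $b=0$ and $a=a_\vartheta/\alpha$. So a solution exists if $\alpha\|B\|_\infty+a_\vartheta\le1$. It is unique in the sense of Theorem \ref{T2} if this sum is at most $\frac12$.

With jumps, the equation describes a valuation by the variance principle (compare \cite{PS}) rather than by exponential utility. Indeed, if $A^\nu$ and $N^\nu$ are the drift and the martingale part of $X^\nu-Y$, then
\[
dA^\nu-\tfrac\alpha2d\br{N^\nu}=\big(F^\alpha(\cdot,Z)+(m\nu)'(m\vartheta)-\tfrac\alpha2|m(\nu-Z)|^2\big)dC\le0 .
\]
Equality holds when $\nu$ attains the infimum defining $F^\alpha(\cdot,Z)$. Thus, when the liability $B$ is valued at $Y$, the best constrained hedge earns at each instant exactly $\alpha/2$ times its remaining variance.

\section{Conclusion}

In the theorems of \cite{Mor}, continuity of the filtration can be replaced by a condition on the single number $|\beta|K$. Existence holds up to and including the value $1$. Uniqueness among solutions with $|\beta|\osc Y<2$ holds up to and including $\frac12$. These ranges are exact over the class of all filtrations and all generators satisfying the assumptions: adding one default time to a Brownian filtration already gives counterexamples beyond them. A particular filtration or generator may allow larger data.

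\section{Appendix: proofs of Lemmas \ref{Lop} and \ref{Lland}}

We drop the indices $t$ and $\sigma$. Let $\varphi^\theta(v)$ and $\Phi^\theta(V)$ be the expressions in braces in the definitions of $\psi^\theta$ and $\Psi^\theta$. Thus $\Phi^\theta(V)=\theta\Phi(V)+(1-\theta)\Psi^0(V)$.

\begin{proof}[Proof of Lemma \ref{Lop}]
(a) Monotonicity in $\xi$ is clear, and monotonicity in $\theta$ follows from $\Psi^0\le\Phi$. For variables with values in $[-1,1]$, we have $|\Phi(V)-\Phi(\bar V)|\le3\E_\sigma|V-\bar V|$. The Lipschitz bound follows by replacing a competitor $V$ by $\bar V=V\wedge\bar\xi$, and a competitor $W\ge\bar V$ by $W\vee V$. The proof for $\psi^\theta$ is the same.

(b) The lower bounds follow from $\varphi(u)\ge u$ and $\Phi\ge\E_\sigma$. The equalities follow from \eqref{Phi} and from $\varphi\le0$ on $[-2,0]$.

(c) Put $\varepsilon=(1-\theta)/16$. For $|u|\le2$,
\[
\theta\varphi(u)+(1-\theta)\varphi(u\vee(-1))+\varepsilon u^2\le\frac{e^{\lambda u}-1}\lambda .
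\]
For $u\ge-1$ this follows from \eqref{scal}. For $u<-1$ the left side is at most $-(1-\theta)/4\le-1/\lambda$.

In the inner minimum, choose $w=v\vee(r\wedge(x-1))$. Then $w-x=(v-x)\vee(-1)$ unless $r<x-1$, and in that case the error in $\varphi$ is at most $\frac12$. Since $x\le r_-$, we obtain
\begin{equation}\label{A1}
\varphi^\theta(v)+\varepsilon(v-x)^2\le\frac{e^{\lambda(v-x)}-1}\lambda+(\Delta r)^2 .
\end{equation}
At a predictable time, make the same choice with $x=\Ent_\sigma V$ and use \eqref{Phi}. We have $x\le\Ent_\sigma r$ and $0\le\Ent_\sigma r-\E_\sigma r\le c\Var_\sigma r$. So $\PP_\sigma(r<x-1)\le\E_\sigma(\Ent_\sigma r-r)^2\le c\Var_\sigma r$, and
\begin{equation}\label{A2}
\Phi^\theta(V)+\varepsilon\Var_\sigma V\le\Ent_\sigma V+c\Var_\sigma r .
\end{equation}
The right sides of \eqref{A1} and \eqref{A2} increase with $v$ and $V$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lland}]
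(a) Write $\psi=\psi^\theta(x,y)$. The point $X$ is the smaller root of $\varphi(X-x)=\psi$.

Suppose that $\psi<\varphi(y-x)$. Since $\psi\ge\varphi^\theta(y)$ and $\theta>0$, some $w\in(y,r]$ has $\varphi(w-x)<\psi$. Hence $y<X<w$, and in particular $y-x<-1$.

Suppose that $\psi>\varphi(y-x)$, and let $v$ attain the maximum defining $\psi$. The inner minimum is at most $\varphi(y-x)$ and $\theta<1$, so $\varphi(v-x)>\psi$. Hence $v<X<y$ and $v-x<-1$. Since $\psi\ge y-x$, inequality \eqref{A1} gives $\varepsilon\le c(y-x)^2+(\Delta r)^2$.

(b) We argue separately on three $\F_{\sigma-}$-measurable events. Competitors can be pasted along countable $\F_{\sigma-}$-measurable partitions, so the essential extrema can be approached within any positive $\F_{\sigma-}$-measurable error. The functional $\Phi$ is convex and quadratic. Its derivative at $X$ in a direction $H$ is $\E_\sigma[H(1+X-\E_\sigma X)]$.

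\emph{Where $x=\Phi(\xi)$,} take $X=\xi$.

\emph{Where $x<\Phi(\xi)$,} the inequality $x\ge\Phi^\theta(\xi)$ gives $\Psi^0(\xi)<x$. Choose $W\in[\xi,r]$ with $\Phi(W)<x$. Moving $W$ slightly towards $\xi$, we may assume that $W<r$ on $\{W\ne\xi\}$. By the ordering principle, the set $\{X\in[\xi,W]:\Phi(X)\le x\}$ has a minimal element $X$. Then $\Phi(X)=x$, since otherwise $X$ could be moved towards $\xi$. Also
\[
H=(X-\xi)\one_{\{X-\E_\sigma X>-1\}}
\]
vanishes, since otherwise subtracting a small $\F_{\sigma-}$-measurable multiple of $H$ would lower both $X$ and $\Phi(X)$. Finally, $\E_\sigma X\ge\E_\sigma\xi$ and $\Phi(X)\le\Phi(\xi)$. Therefore $\PP_\sigma(X\ne\xi)\le\Var_\sigma X\le\Var_\sigma\xi$.

\emph{Where $x>\Phi(\xi)$,} choose $V\in[\ell,\xi]$ with $\Phi^\theta(V)>\theta x+(1-\theta)\Phi(\xi)$. Since $\Psi^0(V)\le\Phi(\xi)$, we have $\Phi(V)>x$. Since $\Phi^\theta(V)\ge\E_\sigma\xi$, inequality \eqref{A2} gives
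\[
\Var_\sigma V\le c(\Var_\sigma\xi+\Var_\sigma r).
\]
Put $W=V$ on $\{V-\E_\sigma V\le-1\}$ and $W=\xi$ elsewhere. Then $\PP_\sigma(W\ne\xi)\le\Var_\sigma V$, and $\Phi(W)\ge\Phi(V)>x$ by convexity. Moving $W$ slightly towards $\xi$, we may assume that $W>\ell$ on $\{W\ne\xi\}$. Take a maximal element $X$ of $\{X\in[W,\xi]:\Phi(X)\ge x\}$. The two perturbations used above show that $\Phi(X)=x$ and that $X-\E_\sigma X\le-1$ on $\{X\ne\xi\}$. This event is contained in $\{W\ne\xi\}$, which completes the proof.
\end{proof}

\end{document}
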